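# The integral Weyl invariants of $E_6$, and the Weyl invariants of $E_7$ at 3 and $E_8$ at 5

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mimura, Sambe and Tezuka found thirteen generators of $H^*(BT;\mathbb F_3)^{W(E_6)}$. We determine the integral ring $H^*(BT;\mathbb Z)^{W(E_6)}$. We give explicit generators, prove that the minimal number of homogeneous generators is 33, and determine which modular invariants lift. For $E_7$ we give minimal generating sets over $\mathbb F_3$ and over $\mathbb Z[1/2]$. For $E_8$ we give generators over $\mathbb F_5$ and $\mathbb Z_{(5)}$. The proofs use no machine computation.

## 1. Introduction

Let $G$ be the compact simply connected group of type $E_n$, $n=6,7,8$, with maximal torus $T$ and Weyl group $W$. For a commutative ring $k$ put
$$I_k=H^*(BT;k)^W .$$
**All degrees below are half the cohomological degrees.**

### 1.1. Known results

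The ring $I_k$ is polynomial if $6$ (for $E_8$, $30$) is invertible in $k$, by Demazure [D1]. Modulo 2, $W$ acts through an orthogonal group, and the invariants of these groups were found by Kropholler, Mohseni Rajaei and Segal [KMS].

For $E_6$, Mimura, Sambe and Tezuka [MST, Theorem 4.13] proved a result announced by Toda: $I_{\mathbb F_3}$ has thirteen generators, of degrees
$$2,4,5,10,11,13,18,24,27,29,30,32,38 .$$

For $(E_6,3)$, $(E_7,3)$ and $(E_8,5)$, Kameko and Mimura [KM] proved that $H^*(BG;\mathbb F_p)\to I_{\mathbb F_p}$ is onto, and identified the kernel, without computing the invariants. Additive information about $I_{\mathbb F_p}$ can in principle be extracted from this and the Cotor calculations of Mimura and Sambe ([MS] and its sequels).

Integral invariants have been studied for spin groups [BW, Ba]. The 3-local invariants of $F_4$ are described in [Y, §7], using Toda's calculation [T]. I know of no earlier determination of generators of $I_{\mathbb Z}$ for a group of type $E$, or of $I_{\mathbb F_3}$ for $E_7$, or of $I_{\mathbb F_5}$ for $E_8$.

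### 1.2. A model over every ring

Give variables $x,y,z$ two gradings, *weight* and *level*, as follows.

| | weights | levels | $F_\infty$ | $m_0$ |
|---|---|---|---|---|
| $E_6$ | 3, 4, 6 | 1, 1, 1 | $x^2z-y^3$ | $z^2$ |
| $E_7$ | 4, 6, 9 | 1, 1, 2 | $z^2-x^3y$ | $y^3$ |
| $E_8$ | 6, 10, 15 | 1, 2, 3 | $z^2-y^3$ | $x^5$ |

Put $F_0=F_\infty-m_0$. Let $\mathcal F$ be the affine space over $\mathbb Z$ of polynomials $F_0+\sum a_m m$, where $m\ne m_0$ runs over the monomials of lower level than $F_\infty$. The coordinate $a_m$ has degree $\operatorname{wt}m_0-\operatorname{wt}m>0$.

Let $U$ be the unipotent group scheme of substitutions that add to each variable a combination of monomials of lower level. These monomials also have lower weight, so $U$ acts on $\mathcal F$.

**Theorem 1.** *For every commutative ring $k$ there is an isomorphism of graded rings $I_k\cong k[\mathcal F]^U$, natural in $k$.*

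In characteristic zero the underlying del Pezzo construction goes back to Brieskorn and Tyurina; see [KaMo, FM]. Shepherd-Barron [SB] used deformations of simple singularities over $\mathbb Z$ to show that Weyl invariants become polynomial after a polynomial enlargement of the symmetric algebra of the root lattice. Proposition 8 below is a weight-lattice version of his theorem. Keeping track of $U$ lets us descend from it to $I_k$.

### 1.3. Generators

In four cases $(G,p)$, Theorem 1 reduces to a problem in one variable $t$. Invert the primes less than $p$; in the case $(E_6,2)$, invert 3. Then $\mathcal F$ has the following normal forms, in which $\deg a_i=i$.

| $(G,p)$ | normal form | $g_1(t)$ | $g_2(t)$ |
|---|---|---|---|
| $(E_6,2)$ | $f(x)z-z^2-y^3+a_2yz+g_1(x)y+g_2(x)$ | $a_5t+a_8$ | $a_9t+a_{12}$ |
| $(E_6,3)$ | $x^2z-z^2-f(y)+g_1(y)z+g_2(y)x$ | $a_2t+a_6$ | $a_5t+a_9$ |
| $(E_7,3)$ | $z^2-y^3-f(x)y+g_1(x)y^2+g_2(x)$ | $a_2t+a_6$ | $a_{10}t^2+a_{14}t+a_{18}$ |
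| $(E_8,5)$ | $z^2-y^3-f(x)+g_1(x)y$ | $a_2t^3+a_8t^2+a_{14}t+a_{20}$ | none |

Here
$$f(t)=t^p+a_\delta t^{p-1}+a_{2\delta}t^{p-2}+\dots+a_{p\delta},\qquad \delta=p+1 .$$

Let $B$ be the polynomial ring over $\mathbb Z$ on the $a_i$. For $\phi\in B$, define $\phi(s)\in B[s]$ by evaluating $\phi$ on the coefficients of $f(t+s)$ and $g_j(t+s)$. We show in §3 that
$$I_k\cong J_k:=\{\phi\in B\otimes k:\ \phi(s)=\phi\}\tag{1}$$
whenever the indicated primes are invertible in $k$. We use this identification throughout.

Let $\theta$ run over the roots of $f$, and put
$$N(\phi)=\prod_\theta\phi(\theta),\qquad \rho(\phi)=\sum_\theta\frac{\phi(\theta)}{f'(\theta)} .$$
By Lagrange interpolation, $\rho(\phi)$ is the coefficient of $s^{p-1}$ in the remainder of $\phi(s)$ modulo $f(s)$. Thus both expressions lie in $B$. They are invariant under translation, so they lie in $J_{\mathbb Z}$. Their degrees are $p\deg\phi$ and $\deg\phi-(p^2-1)$.

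**Theorem 2.** *Let $G=E_6$.*

*(a) In the coordinates for $(E_6,3)$, the ring $I_{\mathbb Z[1/2]}$ is minimally generated by the following 32 elements:*
$$a_2,\quad a_5,\quad a_5a_6-a_2a_9,\quad N(a_6),\ N(a_8),\ N(a_9),$$
$$\rho(\mu\,a_6^ia_9^j),\qquad \mu\in\{a_8,\ a_8^2,\ a_4a_8^2\},\quad 0\le i,j\le2,$$
*where the constant $\rho(a_8)=3$ is omitted.*

*(b) In the coordinates for $(E_6,2)$, the ring $I_{\mathbb Z_{(2)}}$ is minimally generated by the ten elements*
$$a_2,\quad N(a_3),\ N(a_8),\ N(a_{12}),\quad \rho(\mu),\ \rho(a_3\mu)\qquad(\mu=a_8,\ a_{12},\ a_8a_{12}).$$

*(c) These two lists, multiplied by suitable powers of 2 and of 3 respectively, together generate $I_{\mathbb Z}$. A smallest homogeneous generating set of $I_{\mathbb Z}$ has 33 elements, of degrees*
$$\begin{gathered}2,5,6,8,9,11,12,12,14,15,16,17,18,18,18,20,21,21,\\ 23,24,24,24,26,27,27,29,30,30,32,33,36,38,42.\end{gathered}$$

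**Theorem 3.** *(a) For $E_7$, the ring $I_{\mathbb F_3}$ is minimally generated by the 33 elements*
$$a_2,\quad a_4,\quad a_2a_8+a_4a_6,\quad N(a_6),\ N(a_8),\ N(a_{18}),$$
$$\rho(\mu\,a_6^ia_8^j),\qquad \mu\in\{a_{18},\ a_{18}^2,\ a_{14}a_{18}^2\},\quad 0\le i,j\le 2 .$$

*(b) For $E_7$, the ring $I_{\mathbb Z[1/2]}$ is minimally generated by 57 elements. They are $a_2$, the same three norms, and*
$$\rho(\nu a_6^i),\qquad \nu\in\{a_8,\ a_8^2,\ a_4a_8^2\},$$
$$\rho(\mu\, a_6^ia_8^j),\qquad \mu\in\{a_{18},\ a_4a_{18},\ a_{18}^2,\ a_4a_{18}^2,\ a_{14}a_{18}^2\},$$
*where $0\le i,j\le2$ and $\rho(a_8)$ is omitted.*

*(c) For $E_8$, the ring $I_{\mathbb Z_{(5)}}$ is generated by $a_2$, $N(a_{20})$, $N(a_{24})$ and the $\rho(\mu)$, where $\mu$ is a monomial not involving $a_{30}$ with all exponents at most 4. The ring $I_{\mathbb F_5}$ is generated by these, $a_6$, and the element $u_{01}$ defined below.*

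To compare integral and modular invariants, put
$$g_0=f',\qquad v_j=g_j(0),\qquad N_j=N(v_j).$$
Modulo $p$, the polynomial $g_0$ has degree $p-2$. If $p$ is odd and $g_i,g_j$ have degree $p-2$, the apolar pairing
$$u_{ij}=\sum_{r=0}^{p-2}(-1)^r g_i^{(r)}(0)\,g_j^{(p-2-r)}(0)$$
is translation invariant. Indeed, for generic polynomials over $\mathbb Z$ its derivative under translation telescopes to zero. Thus $u_{0j}\in J_{\mathbb F_p}$, and $u_{12}\in J_{\mathbb Z}$ for $(E_6,3)$.

Define sets $\mathcal L\subset J_{\mathbb Z}$ and $\mathcal E\subset J_{\mathbb F_p}$, and a series $M(q)$, as follows.

| | $\mathcal L$ | $\mathcal E$ | $M(q)$ |
|---|---|---|---|
| $(E_6,2)$ | $1$ | $a_3$ | $\dfrac{q^3}{(1-q^2)(1-q^6)(1-q^{16})(1-q^{24})}$ |
| $(E_6,3)$ | $1,a_2,a_5,u_{12}$ | $a_4,u_{01},u_{02},a_4u_{12}$ | $\dfrac{q^4+q^{10}+q^{13}+q^{15}}{(1-q^{18})(1-q^{24})(1-q^{27})}$ |
| $(E_7,3)$ | $1,a_2$ | $a_4,u_{01}$ | $\dfrac{q^4+q^{10}}{(1-q^{18})(1-q^{24})(1-q^{54})}$ |
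| $(E_8,5)$ | $1,a_2$ | $a_6,u_{01}$ | $\dfrac{q^6+q^{26}}{(1-q^{100})(1-q^{120})}$ |

**Theorem 4.** *In each of the four cases,*
$$I_{\mathbb F_p}=(I_{\mathbb Z}/p)\oplus M_p,$$
*where $M_p$ is the free module with basis $\mathcal E$ over the polynomial ring on the $N_j$ (with $a_2$ adjoined if $p=2$). Thus the Hilbert series of $I_{\mathbb F_p}$ is that of $I_{\mathbb Q}$ plus $M(q)$.*

*For $E_6$ and every commutative ring $k$, there is an isomorphism of graded $k$-modules*
$$I_k\cong (I_{\mathbb Z}\otimes k)\oplus\operatorname{Tor}_1^{\mathbb Z}(M_2\oplus M_3,\,k).$$

For $(E_6,3)$ the series agrees with [MST, Proposition 4.7], and the thirteen generators are recovered in §5.

We give these rings as explicit subrings of polynomial rings and do not list relations. The set in Theorem 3(c) is not minimal. For $E_8$ at 3, and for the 2-local invariants of $E_7$ and $E_8$, we prove only Theorem 1.

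## 2. Proof of Theorem 1

We use the standard description
$$S=H^*(BT;\mathbb Z)=\mathbb Z[h,e_1,\dots,e_n]/(3h-\textstyle\sum e_i).$$
The group $W$ is generated by the permutations of the $e_i$ and the *Cremona reflection*. The latter adds $h-e_1-e_2-e_3$ to each of $h,e_1,e_2,e_3$ and fixes the other $e_i$. Put $\mathfrak t=\operatorname{Spec}S$ and $d=9-n$.

### 2.1. An equation with coefficients in $S$

Let $C$ be the cuspidal curve with charts $\operatorname{Spec}\mathbb Z[\xi]$ and $\operatorname{Spec}\mathbb Z[\xi^{-2},\xi^{-3}]$. Let $o$ be the point $\xi=0$. Two monic polynomials in $\xi$ with the same degree and the same sum of roots define linearly equivalent divisors, because their ratio is a unit at the cusp. Over an algebraically closed field $k$, degree and sum identify $\operatorname{Pic}C_k$ with $\mathbb Z\oplus k$.

The linear system $|2o+[h]|$ embeds $C_S$ in $\mathbb P^2_S$ as the cubic with affine equation
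$$w:=\eta-\xi^3+h\xi^2=0 .$$
Let $\psi=\prod(\xi-e_i)$, and let $\mathcal I$ be the ideal sheaf of the finite subscheme $w=\psi=0$ of the affine plane. Put
$$R=\bigoplus_{m\ge0}R_m,\qquad R_m=H^0(\mathbb P^2_S,\mathcal I^m(3m)).$$
We call $m$ the level. Set $\deg\xi=1$ and $\deg\eta=3$, and define the weight of an element of $R_m$ to be its degree minus $3m$. Then $w$ has level 1 and weight 0.

On the affine plane, $\mathcal I^m=\bigoplus_j w^j\psi^{\max(m-j,0)}S[\xi]$. Since $\sum e_i=3h$, we obtain exact sequences
$$0\to\mathcal I^{m-1}(3m-3)\xrightarrow{\,w\,}\mathcal I^m(3m)\to\mathcal O_C(md\,o)\to0\qquad(m\ge1).$$
The groups $H^1(\mathcal O_{\mathbb P^2})$ and $H^1(\mathcal O_C(md\,o))$ vanish. By induction, so does every $H^1(\mathcal I^m(3m))$. Hence $\phi\mapsto\phi|_C/\psi^m$ identifies $(R/wR)_m$ with the span of
$$\xi^j,\qquad 0\le j\le md,\quad j\ne md-1 .$$
Here $\xi^j$ has weight $j+m(n-3)$. Comparing monomials gives $R/wR=S[x,y,z]/(F_\infty)$, where
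$$(x,y,z)=(1,\xi,\xi^3),\quad(1,\xi^2,\xi),\quad(\xi,1,1)$$
for $n=6,7,8$, in the levels and weights of §1.2.

Choose weight-homogeneous lifts of $x,y,z$ to $R$. Since $w$ is a nonzerodivisor,
$$R=S[w,x,y,z]/(\Phi)$$
for a unique bihomogeneous $\Phi\equiv F_\infty\pmod w$. The same argument applies after any base change $\tau:S\to k$. It gives a ring $R_\tau$ with equation $\Phi_\tau$. Changing the lifts in $R_\tau$ replaces $\Phi_\tau$ by $\Phi_\tau\circ\gamma$, with $\gamma\in U(k)$ homogenized by $w$.

At $h=e_i=0$ the weight-homogeneous lifts are unique, because monomials of lower level than a variable have lower weight. These lifts are
$$(\eta^2,\xi\eta^2,\eta^3),\qquad(\xi\eta^2,\eta^3,\eta^5),\qquad(\eta^3,\xi\eta^5,\eta^8).$$
Indeed, $\eta=w+\xi^3$ shows that $\xi^i\eta^j\in(w,\xi^n)^m$ when $i+3j\ge nm$. Each triple satisfies $F_\infty=w\,m_0$.

The coefficient of $wm_0$ in $\Phi$ has degree zero, so it equals $-1$. Setting $w=1$, we obtain a graded morphism
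$$\Phi:\mathfrak t\to\mathcal F,\qquad \Phi_0=F_0 .$$

### 2.2. The orbits of $U$

Let $k$ be algebraically closed and $\tau\in\mathfrak t(k)$. Construct $X_\tau$ by blowing up the points $\tau(e_1),\dots,\tau(e_n)$ successively on the strict transform of $C\subset\mathbb P^2_k$. Let $L_i$ be the total transforms of the exceptional curves, and $H$ the class of a line. Their restrictions to $C$ are
$$H|_C=(3,\tau(h)),\qquad L_i|_C=(1,\tau(e_i)).\tag{2}$$

The irreducible curve $C\subset X_\tau$ is anticanonical and $C^2=d>0$, so $X_\tau$ is a weak del Pezzo surface. In every characteristic, such a surface is the minimal resolution of its anticanonical model, and the resolution contracts exactly the curves of anticanonical degree zero [D2]. These curves miss $C$.

The anticanonical ring of $X_\tau$ is $R_\tau$. Indeed, $w$ and $\psi$ vanish on the divisor $\sum L_i$, so $(R_\tau)_m\subset H^0(X_\tau,mC)$. Equality follows by induction from $h^0(mC)\le h^0((m-1)C)+md$.

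**Lemma 5.** *We have $\Phi_{\tau'}\in\Phi_\tau\circ U(k)$ if and only if there is an isomorphism $X_\tau\cong X_{\tau'}$ that is the identity on $C$.*

*Proof.* An element of $U(k)$ relating the equations gives an isomorphism $R_{\tau'}\cong R_\tau$ that fixes $w$ and is the identity modulo $w$. Pass to minimal resolutions.

Conversely, such an isomorphism of surfaces gives $R_{\tau'}\cong R_\tau$. After rescaling the identification of the anticanonical bundles, this is the identity modulo $w$ and sends $w$ to some $\lambda w$. Therefore $\Phi_{\tau'}(\lambda w,x,y,z)=\Phi_\tau\circ\gamma$ for some $\gamma\in U(k)$. The coefficient of $wm_0$ gives $\lambda=1$. ∎

Define
$$\pi:\mathfrak t\times U\to\mathcal F,\qquad(\tau,\gamma)\mapsto\Phi_\tau\circ\gamma .$$
This is a graded morphism of affine spaces whose coordinates have positive degrees.

**Lemma 6.** *The morphism $\pi$ is finite. Over every field it is surjective of degree $|W|$.*

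*Proof.* By graded Nakayama, finiteness follows if $\pi^{-1}(F_0)=\{(0,1)\}$ over every algebraically closed field.

Suppose $\Phi_\tau\circ\gamma=F_0$. By Lemma 5, $\operatorname{Pic}X_\tau$ and $\operatorname{Pic}X_0$ have the same image in $\operatorname{Pic}C$. By (2), $\tau=0$, and so $F_0\circ\gamma=F_0$. The partial derivatives show that the origin is the only singular point of $F_0=0$, in every characteristic. Thus $\gamma$ has no constant terms. For $E_6$ this gives $\gamma=1$. For $E_7$ and $E_8$, the remaining coefficients of $\gamma$ vanish on comparing successively the coefficients of $x^2$ and $y^2$ and, for $E_8$, those of $x^3$ and $x^4$.

The coordinates of $U$ have degrees
$$(3,4,6),\qquad(3,4,5,6,9),\qquad(3,4,5,6,9,10,15).$$
The degrees of the coordinates of $\mathcal F$ are these together with
$$(2,5,6,8,9,12),\quad(2,6,8,10,12,14,18),\quad(2,8,12,14,18,20,24,30),$$
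which are the degrees of $W$. So source and target have equal dimension, and $\pi$ is surjective. Its degree is the ratio of the products of the coordinate degrees, which is $|W|$. ∎

**Lemma 7.** *For $\sigma\in W$ there is a unique $\gamma_\sigma\in U(S)$ with $\sigma\Phi=\Phi\circ\gamma_\sigma$.*

*Proof.* Let $\tau$ be the inclusion of $S$ in an algebraic closure $k$ of its fraction field. The stabilizer of $\Phi_\tau$ in $U(k)$ is finite by Lemma 6. It is therefore trivial, since $U$ is unipotent and $k$ has characteristic zero. This proves uniqueness.

For existence it suffices to treat the generators of $W$. A permutation does not change $(X_\tau,C)$. For the Cremona reflection $\sigma$, the system $|2H-L_1-L_2-L_3|$ exhibits $X_\tau$ as another blow-up of the plane. Its exceptional classes are $H-L_2-L_3$, $H-L_1-L_3$, $H-L_1-L_2$, $L_4,\dots,L_n$. By (2), this identifies $(X_\tau,C)$ with $(X_{\tau\sigma},C)$.

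Lemma 5 now gives $\gamma_\sigma\in U(k)$. By uniqueness it is defined over $\operatorname{Frac}S$. Since $\pi$ is finite and $\pi(\tau,\gamma_\sigma)\in\mathcal F(S)$, the coordinates of $\gamma_\sigma$ are integral over $S$. Hence they lie in $S$. ∎

By uniqueness the $\gamma_\sigma$ are homogeneous and form a cocycle. Thus
$$(\tau,\gamma)\cdot\sigma=(\tau\sigma,\ \gamma_\sigma(\tau)^{-1}\gamma)$$
is a graded action of $W$ on $\mathfrak t\times U$. It preserves $\pi$ and commutes with right translation by $U$.

**Proposition 8.** *For every commutative ring $k$, the map $\pi^*$ identifies $k[\mathcal F]$ with $k[\mathfrak t\times U]^W$.*

*Proof.* First let $k$ be a prime field. We check that the action is faithful. The action on $\mathfrak t_k$ is faithful except for $E_7$ and $E_8$ in characteristic 2, where its kernel is $\{\pm1\}$. This is Minkowski's lemma in odd characteristic, and [Bo, VI, §4, Exercises 1–3] in characteristic 2.

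In the two exceptional cases write $\Phi=z^2+\alpha(x,y)z+\beta(x,y)$ over $S$. The coefficients of $\alpha$ have odd degree and those of $\beta$ have even degree. So $\gamma_{-1}$ is the substitution $z\mapsto z-\alpha$. If $\alpha\equiv0\pmod 2$, then no polynomial in the image of $\pi$ in characteristic 2 has a term linear in $z$. This contradicts surjectivity. So the action is faithful.

By Lemma 6 and Galois theory, the two rings have the same fraction field. They are equal because $\pi$ is finite and $k[\mathcal F]$ is normal.

Now consider
$$0\to\mathbb Z[\mathcal F]\to\mathbb Z[\mathfrak t\times U]\xrightarrow{(\sigma-1)_\sigma}\prod_{\sigma\in W}\mathbb Z[\mathfrak t\times U].$$
In each degree this is a complex of finitely generated free abelian groups that is exact over every prime field. So the ranks of its maps do not depend on the field, and their nonzero elementary divisors are all 1. It is therefore exact over every $k$. ∎

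The $U$-invariants of $k[\mathfrak t\times U]$ are $S\otimes k$. Taking $U$-invariants in Proposition 8 shows that $\Phi^*:k[\mathcal F]^U\to I_k$ is an isomorphism. This proves Theorem 1.

## 3. Reduction to one variable

Let $t$ be the argument of $f$ in the normal form, and let $U'\subset U$ be the subgroup fixing $t$. Then $U=U'\rtimes\mathbb G_a$, where $\mathbb G_a$ translates $t$. After inverting the indicated primes, each element of $\mathcal F$ is carried to normal form by a unique element of $U'$:

- For $E_6$, translating $(x,y,z)$ by $(\alpha,\beta,\gamma)$ adds $2\alpha$, $-3\beta$, $\gamma$ to the coefficients of $xz$, $y^2$, $x^2$. Remove the term $x^2$ and the appropriate one of the other two.
- For $E_7$, complete the square in $z$, then translate $y$ to remove $x^3$.
- For $E_8$, complete the square in $z$ and the cube in $y$.

The normal forms are stable under $\mathbb G_a$, so (1) follows.

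If $p$ is also invertible, a unique translation makes $a_\delta=0$. Hence
$$J_k\cong (B/a_\delta)\otimes k\qquad\text{if } 1/p\in k.\tag{3}$$

## 4. Translation invariants

In the case $(E_6,2)$ we omit the invariant variable $a_2$ and adjoin it at the end.

Write $B/p=D[c]$, where $c=f(0)$ and $D$ is the polynomial ring on the other variables. Let $V_j\subset D$ be the span of the coefficients of $g_j$, for $j\ge0$. Translation acts linearly on each $V_j$, and $D=\bigotimes_j\operatorname{Sym}V_j$.

Let $\partial\phi$ be the coefficient of $s$ in $\phi(s)$. This is a derivation of $D$ of degree $-\delta$, with $\partial^p=0$. Each $V_j$ is a Jordan block generated by $v_j$, of size $p-1$ or $p$. Put
$$K=\ker(\partial|_D),\qquad \Pi=\mathbb F_p[v_j^p: j\ge0].$$

### 4.1. The kernel of $\partial$

Here "free" means free over the Hopf algebra $\mathbb F_p[\partial]/(\partial^p)$. Free modules are injective. A summand of a free module is free, as is its tensor product with any module. If two terms of a short exact sequence are free, so is the third.

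The next lemma is the infinitesimal analogue of a theorem of Almkvist and Fossum [AF].

**Lemma 9.** *Let $V(r)$ be a block of size $r\le p$ with generator $v$. Let $Y(r,m)\subset\operatorname{Sym}^mV(r)$ be spanned by the monomials in $v,\partial v,\dots,\partial^{r-1}v$ whose $v$-exponent is less than $p$. Then $Y(r,m)$ is free if $r+m>p$.*

*Proof.* For $r\ge2$, multiplication by $\partial^{r-1}v$ gives an exact sequence
$$0\to Y(r,m-1)\to Y(r,m)\to Y(r-1,m)\to0 .$$
For $0<m<p$, the module $Y(p,m)$ is a summand of $V(p)^{\otimes m}$, hence free. Descending induction on $r$ proves the lemma for $m<p$. For $m\ge p$, use $Y(1,m)=0$ and induction on $r+m$. ∎

**Proposition 10.** *We have $K=K'\oplus\Pi\mathcal E$, where $K'=\Pi\mathcal L\oplus\partial^{p-1}D$. The set $\mathcal L\cup\mathcal E$ is linearly independent over $\Pi$, and $K'$ has the same Hilbert series as $J_{\mathbb Q}$.*

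*Proof.* We have $\operatorname{Sym}V(r)=\mathbb F_p[v^p]\otimes\bigoplus_mY(r,m)$. By Lemma 9,
$$D=\Pi\otimes\Big(\bigotimes_{\dim V_j=p-1}(\mathbb F_p\oplus V_j)\ \oplus\ \text{free}\Big).$$

Suppose $p$ is odd and distinct blocks $V_i,V_j$ have size $p-1$. Then $V_i\otimes V_j$ is the quotient of the free module $V_i\otimes V(p)$ by one block of size $p-1$. So it is the sum of a trivial module and a free module. The element $u_{ij}$ has degree $\deg(v_iv_j)-(p-2)\delta$, so it is not in $\partial^{p-1}(V_i\otimes V_j)$. We may therefore take it to span the trivial summand.

Up to multiplication by monomials of $\Pi$, the nonfree blocks of $D$ thus come in pairs:
$$(\mathbb F_p,\ V_0),\qquad(V_j,\ \mathbb F_pu_{0j}),\qquad(\mathbb F_pu_{12},\ V_0u_{12}).$$
The second pair occurs for each $j\ge1$ with $\dim V_j=p-1$. The third occurs only for $(E_6,3)$. The socles of the first members are spanned by $\mathcal L$, and those of the second members by $\mathcal E$. This gives the decomposition of $K$.

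The two blocks of a pair together have a basis in degrees $e,e+\delta,\dots,e+(p-1)\delta$, where $e$ is the degree of the corresponding element of $\mathcal L$. A free block with socle in degree $e$ has a basis in the same degrees. Hence the Hilbert series satisfy
$$H_{K'}=H_D\,\frac{1-q^\delta}{1-q^{p\delta}}=(1-q^\delta)H_B .$$
By (3), this is the series of $J_{\mathbb Q}$. ∎

### 4.2. Initial forms

Give each variable of $D$ *order* 1, and give $c$ order 0. For $\phi\in J_{\mathbb F_p}$, let $\operatorname{in}\phi$ be the part of lowest order of $\phi|_{c=0}$.

**Lemma 11.** *If $0\ne\phi\in J_{\mathbb F_p}$, then $0\ne\operatorname{in}\phi\in K$.*

*Proof.* Translation sends $c$ to $c+s^p$ plus terms of order 1. Write $\mathbf a$ for the variables of $D$. The lowest-order part $\phi_0$ of $\phi$ satisfies $\phi_0(\mathbf a(s),c+s^p)=\phi_0(\mathbf a,c)$. Setting $c=-s^p$ gives
$$\phi_0(\mathbf a(s),0)=\phi_0(\mathbf a,-s^p).$$
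Thus $\phi_0(\mathbf a,0)\ne0$. Comparing coefficients of $s$ shows that $\partial$ kills it. ∎

At $c=0$, the polynomial $f(s)$ is $s^p$ plus terms of order 1. Also $(p-1)!=-1$ in $\mathbb F_p$. So for a monomial $\mu\in D$ we have, at $c=0$,
$$N(\mu)=\mu^p+\cdots,\qquad \rho(\mu)=-\partial^{p-1}\mu+\cdots,\tag{4}$$
where the dots denote terms of higher order. The elements of $\mathcal L$ and $\mathcal E$ are their own initial forms.

Put $\bar J=J_{\mathbb Z}/p\subset J_{\mathbb F_p}$. By (4), the span $\operatorname{in}\bar J$ of its initial forms contains $K'$. By Lemma 11, passing to initial forms preserves Hilbert series. Proposition 10 now gives
$$\operatorname{in}\bar J=K',\qquad\operatorname{in}J_{\mathbb F_p}=K.\tag{5}$$
In particular, $K'$ is a ring.

*Proof of Theorem 4.* Invariants commute with localization, so $\bar J\cong I_{\mathbb Z}/p$. The decomposition $K=K'\oplus\Pi\mathcal E$ lifts by (4) and (5). This proves the first statement.

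Let $G=E_6$, and let $Z$ be the torsion subgroup of the cokernel of $(\sigma-1)_\sigma:S\to\prod_WS$. Smith normal form gives
$$I_k\cong(I_{\mathbb Z}\otimes k)\oplus\operatorname{Tor}_1^{\mathbb Z}(Z,k).$$
By (3), $Z$ has no torsion at primes greater than 3.

Let $p=2$ or $3$. An element $\phi\in J_{\mathbb Z/p^r}$ satisfies $p\phi=\rho(v_0\phi)$. This is the reduction of the integral invariant $\rho(v_0\tilde\phi)$, for any lift $\tilde\phi\in B$. So $p$ kills the $p$-primary part of $Z$. Taking $k=\mathbb F_p$ identifies that part with $M_p$. ∎

## 5. Generation

Homogeneous invariants whose initial forms generate $K$ generate $J_{\mathbb F_p}$, since each degree is finite-dimensional. Likewise, integral invariants whose initial forms generate $K'$ generate $\bar J$. By Nakayama's lemma they then generate $J_{\mathbb Z_{(p)}}$.

Let $A=K$ or $K'$. The map $\partial^{p-1}:D\to A_+$ is $A$-linear and kills $\partial D$. This gives the following rule.

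> If a set $\mathcal M$ of monomials spans $D/(A_+D+\partial D)$, then $A$ is generated by the $v_j^p$, the set $\mathcal L$, the set $\partial^{p-1}\mathcal M$ and, when $A=K$, the set $\mathcal E$.

Thus $\rho$ plays the role that the transfer plays for cyclic groups, as in [CH]. By (4), $K'$ contains the $p$-th power of every variable of $D$. **Theorem 3(c)** follows at once.

Write $v_j'=\partial v_j$ and $v_j''=\partial^2v_j$.

**The case $(E_6,2)$.** Here $(v_0,v_1,v_2)=(a_3,a_8,a_{12})$, and $K'_+$ contains $v_1'$, $v_2'$ and the $v_j^2$. Take $\mathcal M$ to be the squarefree monomials in the $v_j$. Since $\partial$ kills $1$ and $v_0$, we obtain the list in Theorem 2(b).

From now on $p=3$, so $v_0=a_8$ and $v_0'=-a_4$. For blocks of size 2 we have $u_{ij}=v_iv_j'-v_i'v_j$. The Leibniz rule gives, with repeated indices allowed,
$$\begin{gathered}\partial^2(v_iv_j)=-v_i'v_j',\qquad \partial^2(v_iv_jv_l)=v_j'u_{il}+v_l'u_{ij},\\ \partial^2(v_i^2v_jv_l)=-u_{ij}u_{il}.\end{gathered}\tag{6}$$
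Below, the exponents $i,j,l$ range over $0,1,2$.

**The case $(E_6,3)$.** Here $(v_1,v_2)=(a_6,a_9)$. The ideal $K'_+D$ contains $v_1'$, $v_2'$, $v_0'^2$ and the cubes. Let $m=v_1^iv_2^j$. Modulo this ideal,
$$\partial(v_0m)\equiv v_0'm,\qquad\partial(v_0^2m)\equiv-v_0'v_0m .$$
So we may take $\mathcal M$ to consist of all $m$, $v_0m$, $v_0^2m$ and $v_0'v_0^2m$. By (6), $\partial^2m$ is a polynomial in $v_1',v_2',u_{12}$. Also $\partial^2v_0=0$. The remaining elements give the list in Theorem 2(a).

For $K$ we also have $v_0'\in K_+$, so the monomials $v_0^iv_1^jv_2^l$ suffice. By (6), only the four with $i+j+l\ge5$ are needed. Their images under $\rho$, together with $a_2,a_4,a_5$, the three $u_{ij}$ and the three $N_j$, are thirteen generators in the degrees found in [MST].

**The case $(E_7,3)$.** Here $(v_1,v_2)=(a_6,a_{18})$ and $v_2'=a_{14}$. The ideal $K'_+D$ contains $v_1'$, $v_2''$ and the cubes. Applying $\partial^2$ to $v_0^2$, $v_0v_2$ and $v_2^2$ shows that it also contains $(v_0',v_2')^2$. So the quotient is spanned by the monomials $v_1^iv_0^jv_2^l$ and their products with $v_0'$ or $v_2'$. In this quotient,
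$$\partial(v_1^iv_0^jv_2^l)=v_1^i\,\big(j\,v_0'v_0^{j-1}v_2^l+l\,v_2'v_0^jv_2^{l-1}\big).$$

The relations with $l=1,2$ eliminate the monomials containing $v_2'$ but not $v_2^2$. Those with $l=0$ eliminate $v_0'v_1^i$ and $v_0'v_0v_1^i$. Finally, $\partial^2(v_1^i)\in\mathbb F_3[a_2]$ and $\partial^2v_0=0$. What remains is the list in Theorem 3(b).

For $K$ we may also discard the monomials containing $v_0'$. By (6) we may discard those not involving $V_2$. This leaves the list in Theorem 3(a).

**Primes greater than 3.** We have shown that the lists in Theorems 2(a) and 3(b) generate over $\mathbb Z_{(3)}$. On the slice $a_4=0$ one computes
$$\rho(a_8a_6)=3a_6,\qquad\rho(a_8^2)=-3a_8,\qquad\rho(a_4a_8^2)=-27a_{12}.$$
For $E_6$ we also have $\rho(a_8a_9)=3a_9$. For $E_7$ we have
$$\rho(a_{18})=a_{10},\qquad\rho(a_4a_{18})=3a_{14},\qquad\rho(a_8a_{18})=3a_{18}-2a_8a_{10}.$$
By (3), both lists generate over $\mathbb Z[1/6]$. Hence they generate over $\mathbb Z[1/2]$.

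## 6. Minimality

Consider one of the lists in Theorems 2(a), 2(b), 3(a) and 3(b). Let $A\subset B/p$ be the ring it generates, so that $A=\bar J$ or $J_{\mathbb F_p}$. Suppose that a homogeneous linear combination $\Sigma$ of the listed elements lies in $A_+^2$. We show that all its coefficients vanish.

Give $\partial^iv_j$ *depth* $i$, and give $c$ depth 0. For a monomial $\mu\in D$, the coefficient of $s^i$ in $\mu(s)$ has depth $i+\operatorname{depth}\mu$. So (4) also holds in $B/p$ for our generators, with the dots now denoting terms of higher depth. Define the depth of a generator to be that of its leading term. The norms have depth 0. The other generators have depth 1, 2 or 3, and only depth 1 occurs when $p=2$.

Setting the variables of positive depth equal to zero maps $A$ onto $\Pi$. It sends $N_j$ to $v_j^p$ and the other generators to zero. Hence no norm occurs in $\Sigma$.

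When $p=3$, let $\mathfrak a$ be the ideal $(v_1',v_2')$, $(v_0',v_1')$ or $(v_1')$, for Theorem 2(a), 3(a) or 3(b) respectively. It contains all generators of depth 1. Put
$$B_1=B/p,\qquad B_2=B_1/\mathfrak a^2,\qquad B_3=B_1/\mathfrak a .$$
The leading terms $v_j^p$ of the $N_j$ form a regular sequence in each $B_e$. Therefore the lowest-depth part of any element of the ideal $(N_j)_j\subset B_e$ lies in $\mathfrak v=(v_j^p)_j$.

Take $e=1,2,3$ in turn, and assume that no generator of depth less than $e$ occurs in $\Sigma$. In $B_e$, every product of two generators either lies in $(N_j)_j$ or has only terms of depth greater than $e$. So the depth-$e$ part of $\Sigma$ vanishes in $B_e/\mathfrak v$.

The leading terms of the generators of depth $e$ have pairwise distinct multidegrees with respect to the $V_j$. It therefore suffices to show that each is nonzero in $B_e/\mathfrak v$. For $e=1$ this is clear. For $e=2,3$ the following table exhibits a surviving term. In each row, $m$ is a monomial in the $v_j$ from the other blocks. For $E_7$, use the last three rows whenever $v_2$ divides $\mu$.

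| $\mu$ | term of $\partial^2\mu$, up to sign |
|---|---|
| $v_0m$, $m\ne1$ | any term of $v_0'\,\partial m$ |
| $v_0^2m$, or $v_0'v_0^2m$ | $v_0'^2m$, or $v_0'^3m$ |
| $v_2m$, or $v_0'v_2m$ (for $E_7$) | $v_2''m$, or $v_0'v_2''m$ |
| $v_2^2m$, or $v_0'v_2^2m$ (for $E_7$) | $v_2'^2m$, or $v_0'v_2'^2m$ |
| $v_2'v_2^2m$ (for $E_7$) | $v_2'^3m$ |

(In the last three rows, $m$ is a monomial in $v_0$ and $v_1$.) Thus each of the four lists is a basis of $A_+/A_+^2$. This completes the proofs of Theorems 2(a), 2(b) and 3.

*Proof of Theorem 2(c).* The union of the two lists generates $I_{\mathbb Z}$ after localization at every prime, so it generates $I_{\mathbb Z}$.

Put $Q=(I_{\mathbb Z})_+/(I_{\mathbb Z})_+^2$. The least number of generators needed in degree $i$ is the least number of generators of the abelian group $Q_i$. This is the maximum of $\dim Q_i/\ell Q_i$ over all primes $\ell$.

For odd $\ell$, this dimension is at most the number of elements of degree $i$ in list (a), with equality at $\ell=3$. For $\ell=2$ it is the number in list (b), whose degrees are
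$$2,5,6,8,9,12,16,17,20,24 .$$
All of these except 16 occur in list (a). So a smallest homogeneous generating set has the 32 degrees of list (a) together with the degree 16. ∎
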